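\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\de}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Decay of information from decay of energy]
{Decay of Information from Decay of Energy in the Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonetto, Han and Loss studied $M$ Kac particles coupled to a reservoir of $N$
particles at fixed total energy. They proved that, if the reservoir starts in
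equilibrium, the information and the entropy of the $M$ particles fall
exponentially fast to a fraction of order $M/N$ of their initial values. We
give a short proof: compute the mean energy of the system, and apply the
resulting inequality to each column of the angular momentum matrix. The
argument gives a smaller constant and needs no assumption on the initial state
of the reservoir.
\end{abstract}

\maketitle

\section{Introduction}

Kac's model \cite{Kac} describes a spatially homogeneous gas by a random walk on
the velocities. At random times two particles are selected, and their pair of
one-dimensional velocities is rotated by a random angle. The spectral gap of
this walk stays bounded away from zero as the number of particles grows
\cite{Janvresse,CCL}, but the ratio of entropy production to entropy does not
\cite{Villani,Einav}. Fast decay of entropy can be recovered by observing only a
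small part of the gas, the \emph{system}, and regarding the rest as a
\emph{reservoir} \cite{BGLR,BHL}.

Let $M,N\ge1$ and $n=M+N$. We write the velocities as $\bx=(\bv,\bw)\in\R^n$,
with $\bv\in\R^M$ for the system and $\bw\in\R^N$ for the reservoir. The
rotation $r_{ij}(\theta)$ replaces $(x_i,x_j)$ by
\[
(x_i\cos\theta+x_j\sin\theta,\ -x_i\sin\theta+x_j\cos\theta)
\]
and fixes the other coordinates. The angle is drawn from a probability measure
$\nu$ on the circle, about which we assume throughout only that
\begin{equation}\label{eq:nu}
\int\sin\theta\cos\theta\,\nu(\de\theta)=0 .
\end{equation}
With $R_{ij}F(\bx)=\int F(r_{ij}(\theta)^{-1}\bx)\,\nu(\de\theta)$, the master
equation is $\partial_tF=\mathcal LF$, where
\begin{equation}\label{eq:model}
\mathcal L=\sum_{i<j}\lambda_{ij}(R_{ij}-\Id),\qquad
\lambda_{ij}=
\begin{cases}
\lambda_S/(M-1), & i<j\le M,\\
\mu/N, & i\le M<j,\\
\lambda_R/(N-1), & M<i<j.
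\end{cases}
\end{equation}
Here $\lambda_S,\lambda_R\ge0$ and $\mu>0$. All our estimates involve the
quantities
\[
\mu_\nu=\mu\int\sin^2\theta\,\nu(\de\theta),\qquad
\kappa=\frac nN\,\mu_\nu,\qquad
C(t)=\frac Mn+\frac Nn\,e^{-\kappa t}.
\]

Collisions conserve energy, so the evolution acts on probability densities $F$
with respect to the uniform probability measure $\sigma$ on
$\Sp^{n-1}(\sqrt n)$. The state of the system is the marginal
\[
\mathcal NF(\bv,\bw)=\int_{SO(N)}F(\bv,O^{-1}\bw)\,\de O ,
\]
where $\de O$ is the Haar probability measure. The entropy and the information
are
\begin{equation}\label{eq:SI}
S(F)=\int F\log F\,\de\sigma,\qquad I(F)=\int\frac{|\nabla F|^2}{F}\,\de\sigma .
\end{equation}
The gradient is the weak gradient on the sphere, and $I(F)=\infty$ if
$F\notin W^{1,1}$. For $F\in W^{1,1}$ the gradient vanishes almost everywhere on
$\{F=0\}$, and we read $0/0$ as $0$.

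The main result of Bonetto, Han and Loss is the following
\cite[Theorem~1.7 and Corollary~1.8]{BHL}; see Remark~\ref{rem:rate} about the
exponent.

\begin{theorem}[Bonetto, Han, Loss]\label{thm:BHL}
If $F$ is a probability density with $\mathcal NF=F$, then
\[
I(\mathcal Ne^{\mathcal Lt}F)\le\Big[2C(t)+\frac MN\Big]I(F),
\]
and the same inequality holds with $S$ in place of $I$.
\end{theorem}

Their proof splits the rotation produced by a sequence of collisions into four
blocks. Using the symmetry of $F$, it computes exactly the part of the
information that is carried by rotations of the reservoir. The outcome is
quartic in the blocks. A second computation bounds it by a quadratic expression,
which is then averaged with a matrix sum rule from \cite{BGLR}. The Gaussian
part of \cite{BHL} has since been extended to multidimensional velocities by
Hauger \cite{Hauger}, and the subject is surveyed in \cite{BCL}, but we know of
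no other proof of the theorem on the sphere.

We show that the block decomposition and both computations can be dropped. The
symmetry assumption and the term $M/N$ disappear with them.

\begin{theorem}\label{thm:sphere}
For every probability density $F$ on $\Sp^{n-1}(\sqrt n)$ and every $t\ge0$,
\[
I(\mathcal Ne^{\mathcal Lt}F)\le2C(t)\,I(F).
\]
\end{theorem}

\begin{corollary}\label{cor:entropy}
For the same $F$ and $t$,
\[
S(\mathcal Ne^{\mathcal Lt}F)\le2C(t)\,S(F).
\]
\end{corollary}

The idea is as follows. However the gas is started, at time $t$ the system holds
on average at most the fraction $C(t)$ of the total energy. Collisions rotate
the columns of the matrix $(x_i\partial_jF-x_j\partial_iF)$ just as they rotate
velocities, up to a right factor that does not affect norms. The information of
the marginal is controlled by the first $M$ rows of this matrix, that is, by the
``energy of the system'' in each column.

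The same energy estimate covers the Gaussian setting of \cite{BGLR} and of
\cite[Theorem~1.5 and Corollary~1.6]{BHL}. Let
$\de\gamma_d=e^{-\pi|\bx|^2}\de\bx$ on $\R^d$, define $S$ and $I$ by
\eqref{eq:SI} with $\gamma_d$ in place of $\sigma$, and let
$\mathcal MH(\bv)=\int H(\bv,\bw)\,\de\gamma_N(\bw)$.

\begin{theorem}\label{thm:gauss}
For every probability density $H$ with respect to $\gamma_n$ and every $t\ge0$,
\[
I(\mathcal Me^{\mathcal Lt}H)\le C(t)\,I(H),\qquad
S(\mathcal Me^{\mathcal Lt}H)\le C(t)\,S(H).
\]
\end{theorem}

The results just cited are the case where $H$ depends only on $\bv$. Our proof
of Theorem~\ref{thm:gauss} is essentially that of \cite{BHL}, written without
blocks.

The next statement, which none of the results above depends on, shows that there
is little room left in the constants on the sphere.

\begin{proposition}\label{prop:sharp}
Let $c_N(t)$ be the best constant in
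$S(\mathcal Ne^{\mathcal Lt}F)\le c_N(t)S(F)$ over probability densities with
$\mathcal NF=F$.
\begin{itemize}
\item[(a)] With all other parameters fixed,
$\liminf_{N\to\infty}c_N(t)\ge e^{-\mu_\nu t}$.
\item[(b)] If $M=1$ and $\nu=\delta_{\pi/2}$, then $c_N(t)/C(t)\to2$ as
$t\to\infty$.
\end{itemize}
The same holds with $I$ in place of $S$.
\end{proposition}

\begin{remark}\label{rem:rate}
In the arXiv version of \cite{BHL}, Theorem~\ref{thm:BHL} is printed with
$e^{-\mu t}$ in place of $e^{-\kappa t}$. Summing the series in the proof given
there yields $e^{-\kappa t}$, and we have stated the theorem accordingly. If
$\mu_\nu=\mu$, then $\kappa>\mu$ and our results imply the printed inequalities
as well. If $\mu_\nu<\mu$, a correction is necessary. Indeed, the printed
constant tends to $2e^{-\mu t}$ as $N\to\infty$, which contradicts
Proposition~\ref{prop:sharp}(a) once $(\mu-\mu_\nu)t>\log2$.
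\end{remark}

The ingredients of the proof all have precedents. The plan of estimating the
information by convexity, and then integrating along the heat flow, is that of
\cite{BHL}. The factor $2$, which appears because each angular momentum belongs
to two particles, was discovered by Carlen, Lieb and Loss \cite{CLL} in their
subadditivity inequality for the entropy on the sphere. Barthe, Cordero-Erausquin
and Maurey \cite{BCM} extended that inequality to marginals on subspaces whose
projections satisfy $\sum c_kP_{E_k}\le\Id$. Closest to our argument is the
treatment of such inequalities through antisymmetric matrices by Barthe,
Cordero-Erausquin, Ledoux and Maurey \cite[Section~3.2.1]{BCLM}. The linear
algebra in \eqref{eq:rows}, and its use together with a bound on an average of
projections, come from there. Lemma~\ref{lem:energy} is the familiar relaxation
of the mean energy (compare \cite{Hauger}), and is equivalent to the calculation
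behind the sum rule of \cite{BGLR}. What we add is the observation that this
relaxation, used for all vectors of $\R^n$ and not only those of the form
$(\bv,0)$, is exactly the bound on projections that the method of \cite{BCLM}
requires. No result of these papers is assumed below.

Section~\ref{sec:sphere} contains the whole proof of Theorem~\ref{thm:sphere}.
Corollary~\ref{cor:entropy} is deduced in Section~\ref{sec:entropy}, and the
Gaussian case is treated in Section~\ref{sec:gauss}. The examples for
Proposition~\ref{prop:sharp} are in the appendix.

\section{Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}

Put $\Lambda=\sum_{i<j}\lambda_{ij}$. Let $r=r_{ij}(\theta)$ be a random
collision: the pair is chosen with probability $\lambda_{ij}/\Lambda$ and,
independently, the angle with law $\nu$. Then
$\mathcal LF=\Lambda(\E\,F\circ r^{-1}-F)$, and the exponential series gives
\begin{equation}\label{eq:walk}
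e^{\mathcal Lt}F(\bx)=\E\,F(W^{-1}\bx),\qquad W=r_K\cdots r_1,
\end{equation}
where the $r_k$ are independent copies of $r$ and $K$ is an independent Poisson
variable of mean $\Lambda t$. Let $\Pi$ be the $M\times n$ matrix with
$\Pi(\bv,\bw)=\bv$. Thus $|\Pi W\by|^2$ is the energy of the system at time $t$
when the gas starts with velocities $\by$.

\begin{lemma}\label{lem:energy}
Let $q(\by)=|\Pi\by|^2-\frac Mn|\by|^2$. For every $\by\in\R^n$,
\[
\E\,|\Pi W\by|^2=\frac Mn|\by|^2+e^{-\kappa t}q(\by)\le C(t)\,|\by|^2 .
\]
\end{lemma}

\begin{proof}
Only collisions with $i\le M<j$ change $q$. By \eqref{eq:nu}, such a collision
changes it on average by
\[
\int\big[(y_i\cos\theta+y_j\sin\theta)^2-y_i^2\big]\nu(\de\theta)
=\frac{\mu_\nu}{\mu}\,(y_j^2-y_i^2).
\]
Therefore
\[
\E\,q(r\by)-q(\by)=\frac{\mu_\nu}{\Lambda N}\sum_{i\le M<j}(y_j^2-y_i^2)
=-\frac\kappa\Lambda\,q(\by),
\]
and so $\E\,q(W\by)=\E(1-\kappa/\Lambda)^K\,q(\by)=e^{-\kappa t}q(\by)$. It
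remains to note that $|W\by|=|\by|$ and $q(\by)\le\frac Nn|\by|^2$.
\end{proof}

We may assume $I(F)<\infty$. View $\nabla F(\bx)$ as a vector of $\R^n$
orthogonal to $\bx$, and collect the angular momenta
$L_{ij}F=x_i\partial_jF-x_j\partial_iF$ in the antisymmetric matrix
\[
LF(\bx)=\bx\,\nabla F(\bx)^T-\nabla F(\bx)\,\bx^T .
\]
Its Hilbert--Schmidt norm satisfies $\|LF\|^2=2n|\nabla F|^2$, because
$|\bx|^2=n$ and $\bx\cdot\nabla F=0$.

Let $G=\mathcal Ne^{\mathcal Lt}F$. Let $O$ be a Haar distributed rotation of the
variables $\bw$, independent of $W$, and set $U=OW$. Then $\Pi U=\Pi W$. By
\eqref{eq:walk} and the chain rule,
\begin{equation}\label{eq:G}
G(\bx)=\E\,F(U^{-1}\bx),\qquad LG(\bx)=\E\big[U\,(LF)(U^{-1}\bx)\,U^T\big].
\end{equation}
(Since $F\in W^{1,1}$, weak derivatives pass under $\E$ by Fubini's theorem.)
The function $G$ is invariant under rotations of $\bw$, so $L_{ij}G=0$ when
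$i,j>M$. Hence
\begin{equation}\label{eq:rows}
n|\nabla G|^2=\sum_{i<j}(L_{ij}G)^2\le\sum_{i\le M}\sum_{j=1}^n(L_{ij}G)^2
=\|\Pi\,LG\|^2 .
\end{equation}
Divide by $G$, insert \eqref{eq:G}, and use the Cauchy--Schwarz inequality in
the form $\|\E X\|^2/\E Y\le\E\big[\|X\|^2/Y\big]$. The right factor $U^T$ does
not change the norm, so
\[
n\,\frac{|\nabla G(\bx)|^2}{G(\bx)}
\le\E\,\frac{\|\Pi W\,(LF)(U^{-1}\bx)\|^2}{F(U^{-1}\bx)} .
\]
Now integrate, using the rotation invariance of $\sigma$, and apply
Lemma~\ref{lem:energy} to each column of $LF(\bx)$:
\[
n\,I(G)\le\int\frac{\E\,\|\Pi W\,LF\|^2}{F}\,\de\sigma
\le C(t)\int\frac{\|LF\|^2}{F}\,\de\sigma=2n\,C(t)\,I(F).
\]
This proves Theorem~\ref{thm:sphere}. \qed

\section{From Information to Entropy}\label{sec:entropy}

This step is standard and is the same as in \cite{BHL}. Let $\Delta$ be the
Laplacian on the sphere and $F$ any probability density. For $s>0$ the density
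$F_s=e^{s\Delta}F$ is smooth and positive, and an integration by parts gives
$\frac{\de}{\de s}S(F_s)=-I(F_s)$. As $s\to\infty$, $F_s\to1$ uniformly, so
$S(F_s)\to0$. As $s\to0$, $F_s\to F$ in $L^1$, so $\liminf S(F_s)\ge S(F)$ by
Fatou's lemma, while $S(F_s)\le S(F)$ by Jensen's inequality. Thus
\begin{equation}\label{eq:debruijn}
S(F)=\int_0^\infty I(e^{s\Delta}F)\,\de s .
\end{equation}
By \eqref{eq:G} the operator $\mathcal Ne^{\mathcal Lt}$ is an average of
rotations, so it commutes with $e^{s\Delta}$. Theorem~\ref{thm:sphere} then gives
\begin{align*}
S(\mathcal Ne^{\mathcal Lt}F)
&=\int_0^\infty I(\mathcal Ne^{\mathcal Lt}F_s)\,\de s\\
&\le2C(t)\int_0^\infty I(F_s)\,\de s=2C(t)\,S(F).
\end{align*}
This proves Corollary~\ref{cor:entropy}, and with it Theorem~\ref{thm:BHL}. \qed

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Let $h=\mathcal Me^{\mathcal Lt}H$ and assume $I(H)<\infty$. Then
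$\nabla H\in L^1(\gamma_n)$ by the Cauchy--Schwarz inequality, and
\eqref{eq:walk} gives, with $\bx=(\bv,\bw)$,
\begin{align*}
h(\bv)&=\E\int H(W^{-1}\bx)\,\de\gamma_N(\bw),\\
\nabla h(\bv)&=\E\int\Pi W\,(\nabla H)(W^{-1}\bx)\,\de\gamma_N(\bw).
\end{align*}
The Cauchy--Schwarz inequality, the rotation invariance of $\gamma_n$ and
Lemma~\ref{lem:energy} yield
\[
I(h)\le\int\frac{\E\,|\Pi W\,\nabla H|^2}{H}\,\de\gamma_n\le C(t)\,I(H).
\]

For the entropy we replace the heat flow by the Ornstein--Uhlenbeck semigroup
$P_s$, with generator $\frac1{2\pi}\Delta-\bx\cdot\nabla$. It commutes with
rotations. It also satisfies $P_s\mathcal M=\mathcal MP_s$, since it acts
separately on $\bv$ and $\bw$ and preserves $\gamma_N$. If $H$ lies between two
positive constants, so does $h$, and the analogue of \eqref{eq:debruijn} gives
\begin{align*}
2\pi S(h)&=\int_0^\infty I(\mathcal Me^{\mathcal Lt}P_sH)\,\de s\\
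&\le C(t)\int_0^\infty I(P_sH)\,\de s=2\pi\,C(t)\,S(H).
\end{align*}
For a general $H$ of finite entropy, apply this to the density $H_k$
proportional to $\min\{\max\{H,1/k\},k\}$. By dominated convergence,
$S(H_k)\to S(H)$ and $H_k\to H$ in $L^1$. Hence
$\mathcal Me^{\mathcal Lt}H_k\to h$ in $L^1$, and Fatou's lemma completes the
proof. \qed

\appendix
\section{Proof of Proposition \ref{prop:sharp}}

The heat flow preserves the condition $\mathcal NF=F$. By the argument of
Section~\ref{sec:entropy}, the best constant for $I$ is therefore at least
$c_N(t)$, and by Theorem~\ref{thm:sphere} it is at most $2C(t)$. So it suffices
to bound $c_N(t)$ from below.

\subsection{Proof of (a)}
We start the system at a high temperature. For $0\le\beta<1$ let
$Z_N(\beta)=\int e^{\beta|\bv|^2/2}\,\de\sigma$. Under $\sigma$ the variable
$|\bv|^2/n$ has the Beta$(M/2,N/2)$ law, so
\[
\int|\bv|^{2k}\,\de\sigma=\prod_{l=0}^{k-1}\frac{n\,(M+2l)}{n+2l}.
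\]
These moments increase with $N$ to those of a standard Gaussian vector in
$\R^M$. By monotone convergence of the power series, $Z_N(\beta)$ and
$Z_N'(\beta)$ converge to $(1-\beta)^{-M/2}$ and its derivative.

For $T>1$ put $\beta=1-1/T$ and $\Gamma_T=e^{\beta|\bv|^2/2}/Z_N(\beta)$. With
$\phi(T)=\frac M2(T-1-\log T)$ we obtain, as $N\to\infty$,
\[
\int|\bv|^2\,\Gamma_T\,\de\sigma\to MT,\qquad S(\Gamma_T)\to\phi(T).
\]
Let $G=\mathcal Ne^{\mathcal Lt}\Gamma_T$. By \eqref{eq:G} and the identity in
Lemma~\ref{lem:energy}, $\int|\bv|^2G\,\de\sigma\to MT'$, where
$T'=1+(T-1)e^{-\mu_\nu t}$. Since relative entropy is nonnegative,
\[
S(G)\ge\int G\log\Gamma_{T'}\,\de\sigma\to\phi(T').
\]
Thus $\liminf_Nc_N(t)\ge\phi(T')/\phi(T)$, and this ratio tends to
$e^{-\mu_\nu t}$ as $T\to\infty$. \qed

\subsection{Proof of (b)}
In the spirit of the sharpness example in \cite{CLL}, we concentrate the density
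near the poles. For small $\varepsilon$ the sets $A=\{|\bw|\le\varepsilon\}$ and
$B=\{|\bv|\le\varepsilon\}$ are disjoint, with $\sigma(A)$ of order
$\varepsilon^N$ and $\sigma(B)$ of order $\varepsilon$. Take
$F=\mathbf 1_A/\sigma(A)$, so that $S(F)=N\log(1/\varepsilon)+O(1)$.

For $\nu=\delta_{\pi/2}$ the matrix $W$ is a signed permutation matrix.
Lemma~\ref{lem:energy}, applied to the first basis vector, shows that
$|W_{11}|=1$ with probability $C(t)$. In that case $U$ maps $A$ onto itself, and
otherwise it maps $A$ into $B$. So $G=\mathcal Ne^{\mathcal Lt}F$ has mass $C(t)$
on $A$ and mass $1-C(t)$ on $B$. Jensen's inequality on each set gives
\[
S(G)\ge\big[NC(t)+1-C(t)\big]\log(1/\varepsilon)-O(1).
\]
Letting $\varepsilon\to0$ we find $c_N(t)\ge C(t)+(1-C(t))/N$. As $t\to\infty$
the right side tends to $2/n$, while $C(t)\to1/n$. \qed

\end{document}
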